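\documentclass[a4paper,12pt]{article}

\usepackage{amsmath,amssymb,amsfonts}
\usepackage{tikz}

\numberwithin{equation}{section}

\newtheorem{lem}{Lemma}[section]
\newtheorem{cor}{Corollary}[section]
\newtheorem{theo}{Theorem}[section]

\newcommand{\bX}{\mathbf{X}}
\newcommand{\bx}{\mathbf{x}}
\newcommand{\by}{\mathbf{y}}
\newcommand{\bz}{\mathbf{z}}
\newcommand{\bv}{\mathbf{v}}

\begin{document}

\begin{center}
{\sc \Large A Short Consistency Proof for an Affine
\medskip

Invariant $k$-Nearest Neighbor Estimate}
\bigskip

Claude. Autonomous unpublished manuscript
\end{center}

\begin{abstract}
\noindent Biau, Devroye, Dujmovi\'c, and Krzy\.zak proved that the $k$-nearest
neighbor regression estimate is consistent when the distance between two points
is the number of hyperplanes spanned by the data that separate them. We give a
short and elementary proof of their theorem, under the same assumptions. The
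main step bounds the distance from below, in all directions at once, by counting
small simplices around the query point.
\medskip

\noindent \emph{Index Terms} --- Regression function estimation, Nearest
neighbor methods, Affine invariance, Simplicial depth.
\medskip

\noindent \emph{2020 Mathematics Subject Classification}: 62G08, 62G20, 60D05.
\end{abstract}

\section{Introduction}

Which observations are nearest to a given point depends on the coordinates in
which the data are recorded. A change of units can therefore alter the
prediction of the $k$-nearest neighbor ($k$-NN) estimate, although the
regression problem stays the same. Biau, Devroye, Dujmovi\'c, and Krzy\.zak
\cite{BDDK} removed this defect by ranking the observations with an affine
invariant distance built from the sample, and they proved that the resulting
estimate is consistent. The purpose of this note is to give a simpler proof of
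their theorem.
\medskip

Let $(\bX,Y),(\bX_1,Y_1),\hdots,(\bX_n,Y_n)$ be independent pairs with a common
distribution on $\mathbb R^d\times\mathbb R$, where $\mathbb E|Y|<\infty$. We
write $\mu$ for the law of $\bX$ and $r(\bx)=\mathbb E[Y|\bX=\bx]$ for the
regression function. Given a distance on $\mathbb R^d$, let
$(\bX_{(i)}(\bx),Y_{(i)}(\bx))$ be the pair whose first component is the $i$-th
closest to $\bx$, with ties resolved by indices. For $1\leq k_n\leq n$, the
associated $k$-NN estimate is
\begin{equation}
\label{estimate}
r_n(\bx)=\frac{1}{k_n}\sum_{i=1}^{k_n}Y_{(i)}(\bx).
\end{equation}
For the Euclidean distance, Stone \cite{Stone} established its universal
consistency under the conditions $k_n\to\infty$ and $k_n/n\to0$. The distance
used in \cite{BDDK} is recalled in Section 2, together with the consistency
theorem. Section 3 derives the theorem from two geometric lemmas, which are
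proved in Section 4.
\medskip

We know of no proof of this theorem other than the original one. Paindaveine
and Van Bever \cite{PVB} use an argument from \cite{BDDK} for a different family
of affine invariant rules, based on statistical depth. Results on the $k$-NN
rule for a fixed metric (see, e.g., Gy\"orfi, Pestov, Walk, and Weiss
\cite{GPWW}) or for random norms independent of the sample (Hatko \cite{Hatko})
do not cover a distance that is computed from the very observations it ranks.
\medskip

The objects we count are familiar in other settings. The proportion of sample
simplices that contain a point is the simplicial depth of Liu \cite{Liu}, and
keeping only small simplices gives the local depth of Agostinelli and Romanazzi
\cite{AR}. Families of $d+1$ sets such that all simplices with one vertex in
each set share an interior point appear in the selection theorem of Pach
\cite{Pach}. Passing from a simplex to the facet through which a ray leaves it
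is also a known device (see, e.g., Afshani, Sheehy, and Stein
\cite[Section 2.2]{Afshani}). No result from these papers, or from \cite{BDDK},
is used in the proof.

\section{The estimate and its consistency}

From now on, $\bX$ has a density and $n\geq d$. Then, for each fixed
$\bx\in\mathbb R^d$,
\begin{equation}
\label{general}
\bx,\bX_1,\hdots,\bX_d \mbox{ are affinely independent with probability 1.}
\end{equation}
Indeed, for $i\leq d$, the affine hull of $\bx,\bX_1,\hdots,\bX_{i-1}$ has
Lebesgue measure zero, so $\bX_i$ almost surely avoids it. In particular, with
probability 1, every set $I\subset\{1,\hdots,n\}$ of $d$ indices determines a
unique hyperplane $\mathcal H_I$ through the points $\bX_i$, $i\in I$. We always
work on this event. The empirical distance between $\bx$ and $\by$ is
$$\rho_n(\bx,\by)=\mbox{Card}\left\{I:\mathcal H_I
\mbox{ meets the segment }(\bx,\by)\right\}.$$
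(The proof is the same whether or not the segment includes its endpoints.)
\medskip

This quantity is the lift-interdirection of Oja and Paindaveine \cite{OP}. It
was also proposed for nearest neighbor rules by Devroye, Gy\"orfi, and Lugosi
\cite[Section 11.6]{DGL}, and more of its history is given in \cite{BDDK}. An
invertible affine map sends hyperplanes to hyperplanes and segments to segments,
so applying it to $\bx$, $\by$, and all the $\bX_i$'s leaves $\rho_n$ unchanged.
In the sequel, $r_n$ is the estimate (\ref{estimate}) with the observations
ranked by $\rho_n(\bx,\bX_i)$. The next two statements are Theorem 2.1 and
Corollary 2.1 of \cite{BDDK}.

\begin{theo}[Pointwise $L_p$ consistency]
\label{main}
Let $\bX$ have a density, let $Y$ be bounded, and let $r$ be continuous at
$\mu$-almost every point. Then $\mu$-almost every $\bx\in\mathbb R^d$ satisfies
$$\lim_{n\to\infty}\mathbb E\left|r_n(\bx)-r(\bx)\right|^p=0$$
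whenever $p\geq1$, $k_n\to\infty$, and $k_n/n\to0$.
\end{theo}

Since $Y$ is bounded, we may integrate with respect to $\mu$ and pass to the
limit under the integral sign.

\begin{cor}[Global $L_p$ consistency]
Under the same conditions,
$$\lim_{n\to\infty}\mathbb E\left|r_n(\bX)-r(\bX)\right|^p=0.$$
\end{cor}

The difficulty is to show that no observation far from $\bx$ in the Euclidean
sense is close to $\bx$ for $\rho_n$. In \cite{BDDK}, this is done one direction
at a time. For each segment issuing from $\bx$, one arranges $2^{d-1}$ regions
around the segment and counts the polytopes with a vertex in each region. As the
regions turn with the segment, their masses must be bounded below uniformly over
all directions, by means of the Lebesgue differentiation theorem. A union bound
over the $n$ observations then calls for a tail inequality.
\medskip

We keep from \cite{BDDK} the comparison of two concentric balls through a
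three-term bound, and the idea of counting polytopes. The new step is to arrange
$d+1$ regions around the \emph{point} $\bx$. A segment that starts inside a
simplex and ends outside it crosses a facet, whatever its direction. The same
$d+1$ regions thus serve for all distant points, and it is enough to know that
they have positive mass. The uniform mass estimate and the union bound are no
longer needed.
\medskip

The remaining steps are shortened as well. The proof uses Fubini's theorem, the
weak law of large numbers, and Markov's inequality. It does without the
differentiation theorem, the analysis of dihedral angles, and the inequalities
of Hoeffding, McDiarmid, and Marcinkiewicz and Zygmund, all of which enter the
original argument.

\section{Proof of the theorem}

Let $\mathcal B_{\bx,\varepsilon}$ be the closed ball of radius $\varepsilon$
about $\bx$ for the Euclidean norm $\|.\|$, and let $\mu_n(A)$ be the fraction
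of $\bX_1,\hdots,\bX_n$ that fall in $A$. The support $S$ of $\mu$ consists of
the points all of whose neighborhoods have positive $\mu$-measure. It is closed,
and $\mu(S)=1$. We say that $d+1$ sets $U_0,\hdots,U_d$ \emph{surround} $\bx$ if
they are pairwise disjoint and $\bx$ is interior to the convex hull of
$\bz_0,\hdots,\bz_d$ for every choice of $\bz_0\in U_0,\hdots,\bz_d\in U_d$ (see
Figure \ref{simplex}).

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=1.05]
\draw (0,0) circle (2.5);
\fill[gray!30] (0,1.6) circle (0.4);
\fill[gray!30] (-1.39,-0.8) circle (0.4);
\fill[gray!30] (1.39,-0.8) circle (0.4);
\draw (0.1,1.7)--(-1.5,-0.9)--(1.3,-0.7)--cycle;
\draw[dashed] (-0.45,2.8)--(2.1,-2.3);
\draw[thick] (0,0)--(3.6,1.5);
\fill (0.1,1.7) circle (1.5pt);
\fill (-1.5,-0.9) circle (1.5pt);
\fill (1.3,-0.7) circle (1.5pt);
\fill (0,0) circle (1.5pt) node[left] {$\bx$};
\fill (3.6,1.5) circle (1.5pt) node[right] {$\by$};
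\node at (-0.8,1.7) {$U_0$};
\node at (-1.2,-1.5) {$U_1$};
\node at (1.95,-0.3) {$U_2$};
\node at (-2.55,1.7) {$\mathcal B_{\bx,\varepsilon}$};
\end{tikzpicture}
\caption{Three discs surrounding $\bx$ in the plane. Every triangle with one
vertex in each disc supplies a line that separates $\bx$ from $\by$.}
\label{simplex}
\end{figure}

Fix a point $\bx\in S$ at which $r$ is continuous and the conclusion of Lemma
\ref{surround} holds. These conditions are met by $\mu$-almost every $\bx$. We
first show that
\begin{equation}
\label{local}
R_n:=\max_{i=1,\hdots,k_n}\|\bX_{(i)}(\bx)-\bx\|\to0
\quad\mbox{in probability.}
\end{equation}
Let $\varepsilon>0$. Lemma \ref{surround} provides balls
$U_0,\hdots,U_d\subset\mathcal B_{\bx,\varepsilon}$ that surround $\bx$ and
satisfy $c:=\frac12\mu(U_0)\cdots\mu(U_d)>0$. By Lemma \ref{count},
\begin{equation}
\label{far}
\rho_n(\bx,\by)\geq n^d\mu_n(U_0)\cdots\mu_n(U_d)
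\quad\mbox{for all }\by\notin\mathcal B_{\bx,\varepsilon}.
\end{equation}
For $\delta>0$, let $N_{n,\delta}$ be the number of sets $I$ such that
$\mathcal H_I$ meets $\mathcal B_{\bx,\delta}$. Since this ball is convex,
\begin{equation}
\label{near}
\rho_n(\bx,\by)\leq N_{n,\delta}
\quad\mbox{for all }\by\in\mathcal B_{\bx,\delta}.
\end{equation}
It follows that
\begin{align}
\mathbb P\{R_n>\varepsilon\}
&\leq\mathbb P\left\{\mu_n(U_0)\cdots\mu_n(U_d)\leq c\right\}
+\mathbb P\left\{N_{n,\delta}>cn^d\right\}\nonumber\\
&\quad+\mathbb P\left\{\mu_n(\mathcal B_{\bx,\delta})<k_n/n\right\}\nonumber\\
&=:{\bf A}+{\bf B}+{\bf C}.\label{three}
\end{align}
To see this, suppose that none of the three events on the right occurs. Then
$\mathcal B_{\bx,\delta}$ contains at least $k_n$ observations, and by
(\ref{near}) each is at empirical distance at most $cn^d$ from $\bx$. The same
bound therefore holds for the $k_n$ nearest neighbors of $\bx$. By (\ref{far}),
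every point outside $\mathcal B_{\bx,\varepsilon}$ is at empirical distance more
than $cn^d$ from $\bx$, and so $R_n\leq\varepsilon$.

\paragraph{The terms ${\bf A}$ and ${\bf C}$.} By the law of large numbers,
$\mu_n(U_0)\cdots\mu_n(U_d)\to2c$ and
$\mu_n(\mathcal B_{\bx,\delta})\to\mu(\mathcal B_{\bx,\delta})>0$ in
probability. Since $k_n/n\to0$, both terms tend to $0$ for each fixed $\delta$.

\paragraph{The term ${\bf B}$.} Let $D$ be the Euclidean distance from $\bx$ to
$\mathcal H_{\{1,\hdots,d\}}$. Then
$\mathbb E[N_{n,\delta}]=\binom{n}{d}\mathbb P\{D\leq\delta\}$, and Markov's
inequality gives ${\bf B}\leq\mathbb P\{D\leq\delta\}/c$.
\bigskip

Returning to (\ref{three}), we obtain, for every $\delta>0$,
$$\limsup_{n\to\infty}\mathbb P\{R_n>\varepsilon\}
\leq\frac{\mathbb P\{D\leq\delta\}}{c}.$$
As $\delta\downarrow0$, the right-hand side decreases to $\mathbb P\{D=0\}/c$,
which is zero by (\ref{general}). This proves (\ref{local}).
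\medskip

The rest is the classical argument for local averages. Let $\zeta$ be a bound on
$|Y|$, and write
$$r_n(\bx)-r(\bx)
=\frac1{k_n}\sum_{i=1}^{k_n}\left[Y_{(i)}(\bx)-r(\bX_{(i)}(\bx))\right]
+\frac1{k_n}\sum_{i=1}^{k_n}\left[r(\bX_{(i)}(\bx))-r(\bx)\right].$$
Conditionally on $\bX_1,\hdots,\bX_n$, the ranking is fixed, so the terms of the
first sum are independent and centered, with variances at most $\zeta^2$. The
first average thus has second moment at most $\zeta^2/k_n$, which tends to $0$.
The second average tends to $0$ in probability, by (\ref{local}) and the
continuity of $r$ at $\bx$. Hence $r_n(\bx)-r(\bx)\to0$ in probability. Being
bounded in absolute value by $\zeta+|r(\bx)|$, this sequence also tends to $0$
in $L_p$ for every $p\geq1$.\hfill$\blacksquare$

\section{Two geometric lemmas}

It remains to find the surrounding balls and to count the hyperplanes that they
supply.

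\begin{lem}
\label{surround}
For $\mu$-almost every $\bx$ and every $\varepsilon>0$, there exist balls
$U_0,\hdots,U_d\subset\mathcal B_{\bx,\varepsilon}$, each of positive
$\mu$-measure, that surround $\bx$.
\end{lem}
{\bf Proof of Lemma \ref{surround}}\quad Choose unit vectors
$\bv_0,\hdots,\bv_d$ that span $\mathbb R^d$ and sum to zero, such as the
vertices of a regular simplex centered at the origin. For integers
$0\leq j\leq d$ and $m\geq1$, let
$$E_{j,m}=\left\{\bx\in S:\bx+t\bv_j\notin S\mbox{ for all }0<t<1/m\right\}.$$
This is a Borel set, because it is obtained by removing from $S$ the
$\sigma$-compact set $\{\bz-t\bv_j:\bz\in S,\ 0<t<1/m\}$. On any line parallel
to $\bv_j$, distinct points of $E_{j,m}$ are at least $1/m$ apart, so there are
at most countably many of them. By Fubini's theorem, $E_{j,m}$ has Lebesgue
measure zero, and therefore $\mu(E_{j,m})=0$.
\medskip

Let $\bx\in S$ belong to none of the sets $E_{j,m}$, and let $\varepsilon>0$.
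For each $j$, there is then a $t_j\in(0,\varepsilon)$ such that
$\bz_j=\bx+t_j\bv_j$ lies in $S$. The vectors $\bz_j-\bx$ span $\mathbb R^d$,
and
$$\sum_{j=0}^d\frac{1}{t_j}(\bz_j-\bx)=\mathbf 0.$$
Thus $\bz_0,\hdots,\bz_d$ are the vertices of a nondegenerate simplex in which
all the barycentric coordinates of $\bx$ are positive. By continuity, this
remains true when the vertices are moved slightly. Sufficiently small balls
centered at $\bz_0,\hdots,\bz_d$ therefore surround $\bx$ and lie in
$\mathcal B_{\bx,\varepsilon}$. They have positive $\mu$-measure because their
centers are in $S$.\hfill$\blacksquare$

\begin{lem}
\label{count}
If $U_0,\hdots,U_d\subset\mathcal B_{\bx,\varepsilon}$ surround $\bx$, then, for
all $\by\notin\mathcal B_{\bx,\varepsilon}$,
$$\rho_n(\bx,\by)\geq n^d\mu_n(U_0)\cdots\mu_n(U_d).$$
\end{lem}
{\bf Proof of Lemma \ref{count}}\quad Consider the sets $J$ of $d+1$ indices
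obtained by choosing one observation in each $U_j$. Since the $U_j$'s are
disjoint, there are $n^{d+1}\mu_n(U_0)\cdots\mu_n(U_d)$ such sets. For each of
them, the simplex with vertices $\bX_i$, $i\in J$, has $\bx$ in its interior. It
lies in $\mathcal B_{\bx,\varepsilon}$, so it does not contain $\by$. The
hyperplane of one of its facets therefore strictly separates $\bx$ from $\by$.
In other words, $J$ contains one of the $\rho_n(\bx,\by)$ sets $I$ for which
$\mathcal H_I$ meets the segment $(\bx,\by)$. A set $I$ of $d$ indices is
contained in at most $n$ sets $J$, whence
$$n^{d+1}\mu_n(U_0)\cdots\mu_n(U_d)\leq n\,\rho_n(\bx,\by).$$
Dividing by $n$ completes the proof.\hfill$\blacksquare$

\end{document}
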